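# From curves to currents without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martínez-Granado and Thurston proved that a function on the multi-curves of a closed surface extends continuously to geodesic currents if it satisfies stability, homogeneity, quasi-smoothing and convex union. We replace these hypotheses by weaker ones that are necessary and sufficient. For unoriented curves, we show that convex union can be deleted, with no substitute, on the open dense set of filling currents. We also find the optimal modulus of continuity in their theorem, and prove a necessary and sufficient extension criterion for every non-elementary hyperbolic group.

## 1. Introduction

Let $S$ be a closed oriented hyperbolic surface. A *curve* is a non-trivial free homotopy class of oriented loops, and a *multi-curve* is a finite formal sum of curves. For a multi-curve $C$, let $\ell(C)$ be its length and $\mu_C$ its oriented geodesic current. Let $C^n$ be obtained by replacing each component with its $n$-th power.

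Write $C\searrow_m D$ if $D$ is obtained from $C$ by $m$ successive oriented smoothings of essential crossings. In that case $\ell(D)\le \ell(C)$.

A function $f$ on multi-curves *extends* if there is a continuous, positively homogeneous function $\bar f$ on currents with $\bar f(\mu_C)=f(C)$. Such an extension is unique.

### Known results

**Theorem** (Martínez-Granado–Thurston [MT1]). *A real function $f$ on multi-curves extends if it satisfies:*

- *stability and homogeneity: $f(C^n)=f(nC)=nf(C)$;*
- *quasi-smoothing: there is $R$ such that $f(D)\le f(C)+R$ whenever $C\searrow_1D$;*
- *convex union: $f(C+D)\le f(C)+f(D)$.*

The same authors recently proved that a function on unoriented multi-curves is the intersection number with a current exactly when it is additive and satisfies smoothing with $R=0$ [MT2].

For hyperbolic groups, Bonahon [B2] and Erlandsson–Parlier–Souto [EPS] extended stable lengths of geometric actions to currents. Cantrell–Reyes [CR] did so for pseudometrics in the boundary of the space of metric structures. Cantrell–Martínez-Granado–Reyes [CMR] realized stable lengths of geometric actions as periods of continuous reparametrizations of the geodesic flow.

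All these criteria concern additive or convex functions. To our knowledge, no surgery criterion characterizing the functions that extend was previously known.

### New results

**Theorem A.** *A real function $f$ on the multi-curves of $S$ extends if and only if the following three conditions hold.*

**(P)** *$f(C^n)=nf(C)$ for all $C$ and all $n\ge1$.*

**(U)** *For every curve $c$ and every $\varepsilon>0$ there is $R$ such that, for all $C$ and all integers $k\ge0$,*
$$f(C+kc)\le f(C)+\varepsilon\ell(C)+Rk .$$

**(Q)** *For every $\varepsilon>0$ there is $R$ such that, whenever $C\searrow_mD$,*
$$f(D)\le f(C)+\varepsilon\ell(C)+R\,\bigl(m+\ell(C)-\ell(D)\bigr).$$

Convex union implies (U) with $\varepsilon=0$, and quasi-smoothing implies (Q) with $\varepsilon=0$. So Theorem A contains the theorem of [MT1].

It also covers $f(C)=\sqrt{i(C,C)}$, which [MT1] singles out as lying beyond its method. This function satisfies (P) and smoothing. The elementary bound $i(C,c)\le A_c\ell(C)$ gives
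$$f(C+kc)\le f(C)+\sqrt{2A_ck\,\ell(C)}+kf(c),$$
which implies (U). Polarization then recovers Bonahon's theorem [B1] that $i$ is jointly continuous, as asked in [MT1, §4.1].

**Theorem B.** *Let $f$ satisfy stability, homogeneity and quasi-smoothing, and be independent of the orientations of the components. Then for every filling current $\mu$, the limit of $f(C)/q$ as $\mu_C/q\to\mu$, with $q$ a positive integer, exists and is finite. These limits define a continuous homogeneous function on the filling currents, equal to $f$ on filling multi-curves.*

Neither restriction in Theorem B can be removed.

- The function equal to $\ell$ on filling multi-curves and to $0$ on the others satisfies the hypotheses, since smoothing does not increase intersection numbers. It has no limit at any non-zero non-filling multi-curve.
- A discontinuous homogeneous function of the homology class satisfies every hypothesis except independence of orientation.

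For the next result, view currents as flow-invariant measures on $T^1S$, with total mass $\ell$. Let $W(\mu,\nu)$ be the supremum of $|\int F\,d\mu-\int F\,d\nu|$ over all $1$-Lipschitz functions $F\colon T^1S\to[-1,1]$.

**Theorem C.** *Suppose $f$ satisfies (P), and satisfies (U) and (Q) with $\varepsilon=0$. This includes every $f$ in the theorem of [MT1]. Then there is $A$ such that*
$$|\bar f(\mu)-\bar f(\nu)|\le \frac{A}{\log\bigl(2+1/W(\mu,\nu)\bigr)}\qquad\text{whenever }\ell(\mu),\ell(\nu)\le1 .$$
*The right side cannot be replaced by $o(1/\log(1/W))$, even for positive additive functions satisfying the hypotheses of [MT1].*

Finally, let $\Gamma$ be a non-elementary hyperbolic group, possibly with torsion. Let it act properly, cocompactly and isometrically on a proper geodesic space $X$ with base point $o$. Put
$$|g|=d(o,go),\quad \ell(g)=\lim_n\frac{|g^n|}{n},\quad \Delta(g)=|g|-\ell(g),\quad \kappa(g,h)=|g|+|h|-|gh| .$$
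All four quantities are non-negative. A curve is now the conjugacy class $[g]$ of an element of infinite order. We set $[g]=0$ if $g$ has finite order.

Call $(g,h)$ *$r$-aligned* if $\Delta(g),\Delta(h),\Delta(gh),\kappa(g,h)\le r$. An *$r$-move* on a multi-curve does one of the following:

- it replaces $[g]+[h]$ by $[gh]$, or conversely, where $(g,h)$ is $r$-aligned;
- it adds or deletes a curve $[s]$ with $|s|\le r$.

Let $d_r(C,D)$ be the least number of $r$-moves leading from $C$ to $D$.

**Theorem D.** *There is $r_0$ such that the following holds for every $r\ge r_0$. A function $f$ from multi-curves to a Banach space extends to the currents of $\Gamma$ if and only if it satisfies (P) and, for every $\varepsilon>0$, there is $R>0$ such that*
$$\|f(C)-f(D)\|\le\varepsilon\ell(C)+R\,d_r(C,D)\qquad\text{for all }C,D.$$

This includes compact surfaces with boundary, where the criterion of [MT1] fails (see the end of §2 there). It also gives a criterion for complex-valued functions, as asked in [MT1, §4.7].

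### Method

We show that multi-curves with nearby currents are related by few moves (§3). On a surface, each move can be performed, in either direction, by boundedly many insertions of short curves and essential smoothings (§5). Near a filling current, the short curves can themselves be produced by smoothing (§7).

Cutting orbits into long pieces and closing them up is an idea from [EPS] and [MT1]. Our random labels play the role of the smeared return maps of [MT1], and our use of auxiliary curves comes from the join lemma of [MT1].

## 2. Standard facts

In §§2–4, $\Gamma$ is any non-elementary hyperbolic group. The letter $A$ denotes constants that may change from line to line.

**Currents.** A current is a $\Gamma$-invariant Radon measure on the space $\partial^2\Gamma$ of ordered pairs of distinct boundary points. The weak\* topology on currents is metrizable. If $g$ has repelling and attracting points $g^-$ and $g^+$, set
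$$\mu_{[g]}=\sum_{h\in\Gamma/\langle g\rangle}\delta_{(hg^-,hg^+)},$$
and extend additively. Then $\mu_{C^n}=n\mu_C$. The *rational* currents $\mu_C/q$, with $q$ a positive integer, are dense [B2].

**Sequences.** Write $g_n\rightsquigarrow(x,y)$ if $g_n^{-1}o\to x\in\partial\Gamma$ and $g_no\to y\in\partial\Gamma$. Every sequence has a subsequence that is constant or of this form. If $g_n\rightsquigarrow(x,y)$ and $h_n\rightsquigarrow(x',y')$, then:

1. $sg_nt\rightsquigarrow(t^{-1}x,sy)$ for fixed $s,t\in\Gamma$.
2. $\Delta(g_n)$ is bounded if and only if $x\ne y$. In that case $(g_n^-,g_n^+)\to(x,y)$.
3. $\kappa(g_n,h_n)$ is bounded if and only if $x\neq y'$. In that case $g_nh_n\rightsquigarrow(x',y)$.

We use these facts without further comment. Every orbit in $\partial\Gamma$ is infinite and dense, and the pairs $(g^-,g^+)$ are dense in $\partial^2\Gamma$.

**The geodesic flow** (Gromov; see [Mi]). The group $\Gamma$ acts properly and cocompactly on $\mathcal U=\partial^2\Gamma\times\mathbb R$. The action covers the action on $\partial^2\Gamma$ and commutes with the translation flow $\phi_t$. Under a coarsely equivariant quasi-isometry $\mathcal U\to X$, the flow line over $(x,y)$ becomes a uniform quasi-geodesic from $x$ to $y$. For surfaces we take $X=\mathbb H^2$ and $\mathcal U=T^1\mathbb H^2$.

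Let $m_\mu=\mu\otimes dt$. If $v$ lies over $(c^-,c^+)$, then $cv=\phi_{t_c}v$ for some $t_c>0$. For $\theta\in C_c(\mathcal U)$, unfolding gives
$$\int\theta\,dm_{\mu_{[c]}}=\int_0^{t_c}\sum_{\gamma\in\Gamma}\theta(\gamma^{-1}\phi_tv)\,dt. \tag{2.1}$$

Fix $\chi\in C_c(\mathcal U)$ with $\chi\geq 0$ and $\sum_\gamma\chi(\gamma^{-1}v)=1$ for all $v$. In the surface case take $\chi$ smooth. The function $\tau(\mu)=\int\chi\,dm_\mu$ is linear, continuous and positive on non-zero currents, and has compact sublevel sets. Moreover $\tau(\mu_C)$ is comparable to $\ell(C)$, and equals it in the surface case.

## 3. Nearby currents are related by few moves

An *$r$-edit* replaces $[g]$ by $[gs]$, where $|s|,\Delta(g),\Delta(gs)\le r$. The inverse of an $r$-edit is an $r$-edit. Since $(g,s)$ is $2r$-aligned, an $r$-edit takes at most two $2r$-moves.

For each $g$, choose $s_g\in\Gamma$ minimizing $|s|+\Delta(gs)$, and put $\hat g=[gs_g]$. This way of closing up is in the spirit of [AMS].

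The minimum is bounded independently of $g$. Otherwise it tends to infinity along some sequence $g_n\rightsquigarrow(x,y)$. But $\Delta(g_ns)$ is bounded for any $s$ with $s^{-1}x\neq y$.

**Lemma 3.1.** *For every $r_1$ there is $r$ such that:*

1. *$d_r([g],\hat g)\le2$ if $\Delta(g)\le r_1$;*
2. *$d_r(\hat g,0)\le1$ if $|g|\le r_1$;*
3. *$d_r(\hat g+\hat h,\widehat{gh})\le9$ if $\kappa(g,h)\le r_1$.*

*Proof.* The first two claims are immediate. Suppose the third fails for a pair $(g_n,h_n)$ and $r=n$, for every $n$. Pass to a subsequence as in §2, and drop the index $n$. We find at most nine moves with $r$ bounded along the subsequence, which is a contradiction.

If $h$ is constant, delete $\hat h$ and edit $\hat g$ to $\widehat{gh}$. If $g$ is constant, delete $\hat g$ and edit $\hat h$ to $[hs_{gh}g]=\widehat{gh}$.

Otherwise $g\rightsquigarrow(x,y)$ and $h\rightsquigarrow(x',y')$, with $x\neq y'$. Choose $u,v\in\Gamma$ with $u^{-1}x,\ v^{-1}x'\notin\{y,y'\}$. Then $(gu,hv)$ is $r$-aligned with $r$ bounded. Also
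$$hvgu\rightsquigarrow(u^{-1}x,y'),\qquad hvg\rightsquigarrow(x,y'),\qquad ghv\rightsquigarrow(v^{-1}x',y),$$
so $\Delta$ is bounded on these three sequences. Therefore
$$\hat g+\hat h\ \to\ [gu]+[hv]\ \to\ [guhv]=[hvgu]\ \to\ [hvg]=[ghv]\ \to\ \widehat{gh}$$
uses four edits and one further move, all with $r$ bounded. ∎

For $T\ge1$ and $g\in\Gamma$, define a continuous linear function on currents by
$$p_{T,g}(\mu)=\int\chi(v)\,\chi(g^{-1}\phi_Tv)\,dm_\mu(v).$$
The integrand vanishes identically unless $g$ belongs to a finite set $G_T$, which we take as small as possible. Put
$$\omega_T(\mu,\nu)=\frac{\tau(\mu)+\tau(\nu)}{T}+\sum_{g}|p_{T,g}(\mu)-p_{T,g}(\nu)| .$$

**Proposition 3.2.** *There is $r_0$ such that, for all multi-curves $C,D$ and all $T\ge1$,*
$$\limsup_{N\to\infty}\frac{d_{r_0}(C^N,D^N)}{N}\le20\,\omega_T(\mu_C,\mu_D).$$

*Proof.* Say that $\gamma\in\Gamma$ *labels* $v\in\mathcal U$ if $\chi(\gamma^{-1}v)>0$. By the Morse lemma there is $r_1$ with the following property. If $\gamma_0,\gamma_1,\gamma_2$ label points of one flow line at times $t_0\le t_1\le t_2$, then
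$$\kappa(\gamma_0^{-1}\gamma_1,\gamma_1^{-1}\gamma_2)\le r_1 ,$$
and if $t_1-t_0\le1$ then also $|\gamma_0^{-1}\gamma_1|\le r_1$. Let $r_0$ be given by Lemma 3.1 for this $r_1$.

Suppose $\gamma_0,\dots,\gamma_n$ label successive points of a flow line, and put $g_j=\gamma_{j-1}^{-1}\gamma_j$. By Lemma 3.1(3),
$$d_{r_0}\Bigl(\widehat{g_1\cdots g_n},\ \sum_j\hat g_j\Bigr)\le9n. \tag{3.1}$$
Now suppose $g=\gamma^{-1}\gamma'$, where $\gamma$ labels $v$, $\gamma'$ labels $\phi_tv$, and $0\le t\le T$. Cut this flow segment into pieces of duration at most $1$ and delete each piece using Lemma 3.1(2). This gives
$$d_{r_0}(\hat g,0)\le10\lceil T\rceil\le20T. \tag{3.2}$$
In particular, (3.2) holds for all $g\in G_T$.

Since $\omega_T(\mu_C,\mu_D)$ is continuous in $T$, we may assume that $T/t_c$ is irrational for every component $[c]$ of $C$ or $D$.

Fix such a $c$, and a point $v$ over $(c^-,c^+)$. Choose independent random labels $\gamma_j$ of the points $\phi_{jT}v$, for $j\ge0$, taking $\gamma_j=\gamma$ with probability $\chi(\gamma^{-1}\phi_{jT}v)$. The probability that $g_{j+1}=g$ is $q_g(\phi_{jT}v)$, where
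$$q_g(w)=\sum_\gamma\chi(\gamma^{-1}w)\,\chi(g^{-1}\gamma^{-1}\phi_Tw).$$
This function is continuous and $\Gamma$-invariant. By equidistribution of irrational rotations and (2.1), the averages of these probabilities tend to $p_{T,g}(\mu_{[c]})/t_c$.

The $g_j$ with $j$ even are independent, and so are those with $j$ odd. By the strong law of large numbers, we can therefore fix an outcome in which each $g\in G_T$ occurs with frequency $p_{T,g}(\mu_{[c]})/t_c$.

Given $N$, let $n=\lfloor Nt_c/T\rfloor$ and $a=\gamma_0^{-1}c^N\gamma_0$. The element $c^{kN}\gamma_0$ labels $\phi_{kNt_c}v$. Hence $\kappa(a^k,a)\le r_1$ for all $k\ge1$, and so $\Delta(a)\le r_1$.

Thus two moves take $[c^N]$ to $\hat a$. Apply (3.1) to the labels $\gamma_0,\dots,\gamma_n,c^N\gamma_0$, and delete the last piece using (3.2). We obtain
$$d_{r_0}\Bigl([c^N],\ \sum_{j=1}^n\hat g_j\Bigr)\le2+9(n+1)+20T.$$

Summing over components, $C^N$ is within $9N\tau(\mu_C)/T+o(N)$ moves of a multi-curve
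$$\sum_{g\in G_T}n_g\,\hat g,\qquad n_g=\frac NT\,p_{T,g}(\mu_C)+o(N).$$
The same holds for $D^N$, with coefficients $n_g'$. By (3.2), the two resulting multi-curves are within $20T\sum_g|n_g-n_g'|$ moves of each other. Adding the three bounds proves the proposition. ∎

**Corollary 3.3.** *Let $f$ take values in a Banach space and satisfy (P). Suppose that for every $\varepsilon>0$ there is $R>0$ with*
$$\|f(C)-f(D)\|\le\varepsilon\bigl(\ell(C)+\ell(D)\bigr)+R\,d_{r_0}(C,D)\qquad\text{for all }C,D\ne0. \tag{3.3}$$
*Then $f$ extends.*

*Proof.* Let $\mu=\mu_C/q$ and $\nu=\mu_D/q'$ be non-zero. Apply (3.3) to $C^{q'N}$ and $D^{qN}$, divide by $qq'N$, and let $N\to\infty$. Proposition 3.2 gives
$$\Bigl\|\frac{f(C)}q-\frac{f(D)}{q'}\Bigr\|\le A\varepsilon\bigl(\tau(\mu)+\tau(\nu)\bigr)+20R\,\omega_T(\mu,\nu). \tag{3.4}$$

As $\mu$ and $\nu$ tend to a current $\lambda$, the right side tends to $2\tau(\lambda)(A\varepsilon+20R/T)$. We can make this arbitrarily small by choosing first $\varepsilon$ and then $T$. Hence
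$$\bar f(\lambda)=\lim_{\mu_C/q\to\lambda}f(C)/q$$
exists, where constant sequences are allowed.

A function defined by such limits from a dense subset of a metrizable space is continuous. By (P) and continuity, $\bar f$ is homogeneous. It agrees with $f$ on non-zero multi-curves, and both vanish at $0$. ∎

## 4. The converse, and proof of Theorem D

Call an additive real function $u$ on multi-curves *tame* if $u([g])=\lim_n\psi(g^n)/n$ for some $\psi\colon\Gamma\to\mathbb R$ satisfying
$$|\psi(gh)-\psi(g)-\psi(h)|\le A\bigl(1+\kappa(g,h)\bigr). \tag{4.1}$$
For example, $\ell$ is tame.

Since $\sum_{k=1}^{n-1}\kappa(g^k,g)=n|g|-|g^n|$, inequality (4.1) gives $|u([g])-\psi(g)|\le A(1+\Delta(g))$. Therefore
$$|u([gh])-u([g])-u([h])|\le4A(1+r)\qquad\text{if $(g,h)$ is $r$-aligned}. \tag{4.2}$$
In particular, for fixed $r$, an $r$-move changes a tame function by a bounded amount.

Let $(x|y)_z$ denote the Gromov product. Fix a metric $\rho$ on $\bar X=X\cup\partial X$ that induces its topology and satisfies $\rho(x,y)\le Ae^{-a(x|y)_o}$ on $X$, for some $a>0$. The conformal deformation of $X$ with density $e^{-a\,d(o,\cdot)}$ provides such a metric when $a$ is small [BHK].

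The next construction is modelled on the counting and integration constructions of quasimorphisms (compare [BG]).

**Lemma 4.1.** *If $\varphi\in C_c(\partial^2\Gamma)$ is Lipschitz for $\rho$, then $C\mapsto\int\varphi\,d\mu_C$ is tame.*

*Proof.* Extend $\varphi$ to a Lipschitz function on $\bar X\times\bar X$ that vanishes near the diagonal. For $x,y\in X$, put
$$\varphi_\gamma(x,y)=\varphi(\gamma^{-1}x,\gamma^{-1}y),\qquad \Psi(x,y)=\sum_\gamma\varphi_\gamma(x,y).$$
A term vanishes unless $(x|y)_{\gamma o}$ is bounded, that is, unless $\gamma o$ is within a fixed distance of a geodesic $[x,y]$. So the sum is finite.

Given $x,y,z\in X$, consider
$$e_\gamma=\varphi_\gamma(x,y)-\varphi_\gamma(x,z)-\varphi_\gamma(z,y).$$
This vanishes unless $\gamma o$ is near the approximate tripod spanned by $x,y,z$. Each unit segment of the tripod accounts for boundedly many $\gamma$.

Suppose $\gamma o$ is near the leg ending at $x$, at distance $t$ from the centre. Then $(y|z)_{\gamma o}\ge t-A$. So both $\varphi_\gamma(x,y)-\varphi_\gamma(x,z)$ and $\varphi_\gamma(z,y)$ are $O(e^{-at})$. This leg therefore contributes $O(1)$ to $\sum_\gamma|e_\gamma|$, and likewise so does the leg ending at $y$. The remaining leg contributes $O(1+(x|y)_z)$.

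Taking $(x,z,y)=(o,go,gho)$ shows that $\psi(g)=\Psi(o,go)$ satisfies (4.1).

If $g$ has finite order, then $\psi(g^n)/n\to0$. Otherwise, choosing coset representatives,
$$\psi(g^n)=\sum_{h\in\Gamma/\langle g\rangle}\ \sum_{k\in\mathbb Z}\varphi(hg^{-k}o,\,hg^{n-k}o).$$
The orbit $\langle g\rangle o$ is a quasi-geodesic. Hence only a finite set of cosets, independent of $n$, contributes, and only for $-O(1)\le k\le n+O(1)$. The terms are bounded, and tend to $\varphi(hg^-,hg^+)$ as $k$ and $n-k$ tend to infinity. So $\psi(g^n)/n\to\int\varphi\,d\mu_{[g]}$. ∎

**Lemma 4.2.** *If $f$ extends and $\varepsilon>0$, then there are tame functions $u_1,\dots,u_k$ such that, for all $C,D$,*
$$\|f(C)-f(D)\|\le\varepsilon\bigl(\ell(C)+\ell(D)\bigr)+\sum_i|u_i(C)-u_i(D)| .$$

*Proof.* Consider the pairs of currents with $\tau(\mu)+\tau(\nu)=1$ and $\|\bar f(\mu)-\bar f(\nu)\|\ge\varepsilon$. They form a compact set disjoint from the diagonal.

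Compactly supported Lipschitz functions separate currents. So there are finitely many of them, $\varphi_1,\dots,\varphi_k$, such that $\sum_i|\int\varphi_i\,d\mu-\int\varphi_i\,d\nu|$ is positive on this compact set. After rescaling the $\varphi_i$, this sum is at least $\|\bar f(\mu)-\bar f(\nu)\|$ there. By homogeneity, for all $\mu,\nu$,
$$\|\bar f(\mu)-\bar f(\nu)\|\le\varepsilon\bigl(\tau(\mu)+\tau(\nu)\bigr)+\sum_i\Bigl|\int\varphi_i\,d\mu-\int\varphi_i\,d\nu\Bigr| .$$
Now use Lemma 4.1 and the comparability of $\tau$ and $\ell$, rescaling $\varepsilon$. ∎

*Proof of Theorem D.* Sufficiency follows from Corollary 3.3, since $d_r\le d_{r_0}$. Necessity follows from Lemma 4.2, since each $r$-move changes $\ell$ and each $u_i$ by a bounded amount. ∎

## 5. Moves by smoothings, and proof of Theorem A

From now on $\Gamma=\pi_1(S)$ and $X=\mathbb H^2$. Two non-trivial elements $g,h$ *cross* if their axes do. They are *parallel* if $g^-,g^+,h^+,h^-$ are distinct and occur in this cyclic order or its reverse.

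We use the description of essential crossings in the corrected version of [MT1, §2.2]. Leaving the other components unchanged, the oriented smoothings of essential crossings are:

- **join:** $[g]+[h]\searrow_1[gh]$, where $g,h$ cross;
- **split:** $[gh]\searrow_1[g]+[h]$, where $g,h$ are parallel or are positive powers of one element.

Each of these can be performed at a double point of the geodesic representative.

Two hyperbolic elements cross exactly when their commutator has trace less than $2$. So if $g$ crosses $h$, then $gh^{\pm1}$ also crosses $h$. In particular,
$$[g]+[h]+[h^{-1}]\searrow_2[g]\qquad\text{if $g,h$ cross}. \tag{5.1}$$

**Lemma 5.1.** *Let $\xi,\eta$ be oriented geodesics in $\mathbb H^2$, and let $s\in\Gamma$. Then $s=s_1s_2$ for some $s_1,s_2\in\Gamma$ whose axes cross $\xi$ and $\eta$ respectively.*

*Proof.* For a boundary point $x$ that is not an endpoint of $\xi$, let $e_\xi(x)=\pm1$ according as $x$ lies to the left or right of $\xi$. Let $P(\xi,\eta)\subset\{\pm1\}^2$ be the set of values of $(e_\xi,e_\eta)$.

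If the underlying lines differ, this set has at least three elements. If they coincide, it has two elements and is invariant under negation.

We claim that $P(\xi,\eta)$ meets $-P(\xi,s\eta)$. This follows by counting, unless $\xi,\eta,s\eta$ all have the same underlying line. In that case $s\eta=\eta$, because no element of $\Gamma$ reverses a geodesic, and the claim again holds.

Since $s$ preserves orientation, there are therefore points $x,y$ with
$$e_\xi(x)=-e_\xi(y),\qquad e_\eta(x)=-e_\eta(s^{-1}y).$$
These conditions are open, so we may take $(x,y)=(u^-,u^+)$ for some $u\in\Gamma$.

Put $s_1=u^k$ and $s_2=u^{-k}s$. The axis of $s_1$ crosses $\xi$. As $k\to\infty$ we have $s_2\rightsquigarrow(s^{-1}y,x)$, so the axis of $s_2$ crosses $\eta$ for large $k$. ∎

**Proposition 5.2.** *For every $r$ there are a multi-curve $K$ and a constant $B$ with the following property. If $D\neq0$ and $d_r(C,D)=n<\infty$, then*
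$$C+E\searrow_mD$$
*for some $m\le Bn$ and some multi-curve $E$ with $E\le nK$ coefficientwise.*

*Proof.* Define the *cost* of passing from $C$ to $D$ as the infimum of $\ell(E)+m$ over all relations $C+E\searrow_mD$. Cost satisfies the triangle inequality. It does not increase when the same multi-curve is added to both sides.

We show that $r$-moves with non-zero result have bounded cost. In each step it suffices to bound the cost along a subsequence of an arbitrary sequence of instances. Adding $[s]$ with $|s|\le r$ costs at most $r$.

*Step 1: for each $r$, the $r$-edits between non-trivial elements have bounded cost.* Consider edits $[g_n]\to[g_ns_n]$. After passing to a subsequence, $s_n=s$ is constant, and the axes of $g_n$ and $g_ns$ converge to geodesics $\xi$ and $\eta$. Write $s=s_1s_2$ as in Lemma 5.1.

For large $n$, the element $s_1$ crosses $g_n$. Also $s_2$ crosses $g_ns$, and hence crosses $g_nss_2^{-1}=g_ns_1$. Thus
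$$[g_n]+[s_1]+[s_2]\searrow_1[g_ns_1]+[s_2]\searrow_1[g_ns].$$

*Step 2: deletions.* Suppose $[s]$ is deleted and a component $[g_n]$ remains. After conjugating and passing to a subsequence, $s$ is constant and the axes of $g_n$ converge. Fix $u\in\Gamma$ whose axis crosses the limit. Change $[s]$ to $[u]$ by Step 1, add $[u^{-1}]$, and apply (5.1).

*Step 3: the moves $[g_n]+[h_n]\leftrightarrow[g_nh_n]$.* Pass to a subsequence as in §2 and drop the index $n$.

If $g$ or $h$ is trivial, there is nothing to do. If $gh$ is trivial, then $|g|+|h|\le r$, and the move amounts to two additions or two deletions. Suppose all three elements are non-trivial. If $g$ or $h$ is constant, then, using $[gh]=[hg]$, the move is an edit together with an addition or deletion.

Otherwise $g\rightsquigarrow(x,y)$ and $h\rightsquigarrow(x',y')$. Alignment gives $\{x,x'\}\cap\{y,y'\}=\emptyset$. By density of orbits, choose $a,b,a',b'\in\Gamma$ so that the geodesics
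$$(b^{-1}x,\,ay)\quad\text{and}\quad(b'^{-1}x',\,a'y')$$
cross if we want to join, and are parallel if we want to split. In both cases their four endpoints are distinct.

Put $g'=agb$ and $h'=a'hb'$. For large $n$, one smoothing passes between $[g']+[h']$ and $[g'h']$ in the required direction.

The curves $[g']=[gba]$ and $[h']=[hb'a']$ are obtained from $[g]$ and $[h]$ by edits with bounded parameter. Set $u=ba'$ and $v=b'a$, so that $u^{-1}x\ne y'$ and $v^{-1}x'\ne y$. Then $\Delta$ is bounded on each of $guhv$, $guh$, $hgu$ and $hg$. Hence
$$[g'h']=[guhv]\ \leftrightarrow\ [guh]=[hgu]\ \leftrightarrow\ [hg]=[gh]$$
consists of two edits with bounded parameter. Step 1 bounds the cost of all these edits, in both directions.

*Conclusion.* Given $n\ge1$ moves from $C$ to $D$, add one fixed curve at the start and delete it at the end. Now every step has non-zero result, and so has bounded cost. There are only finitely many multi-curves of bounded length, so each of these at most $3n$ steps inserts a multi-curve from a fixed finite list. Take $K$ to be three times the sum of the list. ∎

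For the rest of the paper, $K$ denotes the multi-curve given by Proposition 5.2 for $r=r_0$.

*Proof of Theorem A.* Assume (P), (U) and (Q). Let $j$ be the number of distinct curves in $K$, and fix $\varepsilon>0$.

Let $C,D\neq0$ with $n=d_{r_0}(C,D)<\infty$, and take $E$ and $m$ from Proposition 5.2. Apply (U) once for each distinct curve of $K$, and then apply (Q) to $C+E\searrow_mD$. The quantities $\ell(E)$, $m$ and $|\ell(C)-\ell(D)|$ are all $O(n)$. Therefore
$$f(D)\le f(C)+(j+1)\,\varepsilon\,\ell(C)+R'\,d_{r_0}(C,D), \tag{5.2}$$
where $R'$ is independent of $C$ and $D$. Exchanging $C$ and $D$ gives (3.3), so $f$ extends.

Conversely, suppose $f$ extends. Then (P) is clear, and (U) follows directly from Lemma 4.2.

For (Q), consider a join or split of $g,h$ that lowers length by $\lambda$. Lift the corresponding double point of the geodesic representative to $x\in\mathbb H^2$. Then $d(x,gx)+d(x,hx)$ is the length of the affected components before smoothing. After a simultaneous conjugation, $d(o,x)\le\operatorname{diam}S$. Hence both
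$$\Delta(g)+\Delta(h)=|g|+|h|-\ell(g)-\ell(h)$$
and
$$\kappa(g,h)+\Delta(gh)=|g|+|h|-\ell(gh)$$
are at most $\lambda+4\operatorname{diam}S$.

By (4.2), every tame function $u$ therefore satisfies
$$|u(C)-u(D)|\le A\bigl(m+\ell(C)-\ell(D)\bigr)\qquad\text{whenever }C\searrow_mD.$$
Lemma 4.2 now gives (Q). ∎

## 6. Proof of Theorem C

**The upper bound.** Under the hypotheses, (5.2) and (3.4) hold with $\varepsilon=0$. By continuity,
$$|\bar f(\mu)-\bar f(\nu)|\le A\,\omega_T(\mu,\nu)$$
for all currents and all $T\ge1$.

The number $p_{T,g}(\mu)$ is the integral of $q_g$ over $T^1S$. For any choice of signs,
$$\sum_g\pm q_g(v)=\sum_{\gamma,\gamma'}\pm\,\chi(\gamma^{-1}v)\,\chi(\gamma'^{-1}\phi_Tv).$$
This function is bounded by $1$. It is $Ae^T$-Lipschitz, because $\|d\phi_T\|\le Ae^T$. So for $\ell(\mu),\ell(\nu)\le1$,
$$\omega_T(\mu,\nu)\le 2/T+Ae^T\,W(\mu,\nu).$$
Since $W\le2$, the choice $T=1+\frac12\log(2+1/W)$ gives the stated bound.

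**Optimality.** Choose a surjection from $\Gamma$ to the free group $\langle x,y\rangle$, and elements $a,b$ mapping to $x,y$. Let $\sigma\colon\mathbb Z\to\mathbb R$ be the odd function with $\sigma(n)=(-1)^n$ for $n>0$. Summing $\sigma$ over the exponents of the $x$-syllables of a reduced word defines a quasimorphism (Rolli [Ro]).

Let $u$ be the pullback of its homogenization, extended additively to multi-curves. Then $u$ is stable and satisfies quasi-smoothing. Moreover $u([a])=0$ and $u([a^nb])=(-1)^n$ for $n\geq1$. For large $\Lambda$, the function $f=u+\Lambda\ell$ is positive and additive, and satisfies the hypotheses of [MT1].

Put $C_n=[a^{n+1}b]$ and $D_n=[a^nb]+[a]$, so that $|u(C_n)-u(D_n)|=2$. We claim that $W(\mu_{C_n},\mu_{D_n})$ is exponentially small in $n$.

Let $g=a^kba^{n-k}$, where $k=\lfloor n/2\rfloor$. We have $ba^+\ne a^-$, since otherwise $b$ would reverse the axis of $a$. Hence $(ba^n)^+\to ba^+$, and $g^+=a^k(ba^n)^+$ is exponentially close to $a^+$. Similarly $g^-$ is exponentially close to $a^-$. The same holds for the fixed points of $ag$ and $ga$.

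Fix a unit vector $v$ tangent to the oriented axis of $a$. The axes of $g$, $ag$ and $ga$ all have tangent vectors exponentially close to $v$. Since $ag=a(ga)a^{-1}$, the axis of $ag$ passes exponentially close to $v$, $av$ and $agv$, in this order.

So one period of $ag$ divides into two segments. Their end vectors are exponentially close to those of a period of $a$ and of a period of $aga^{-1}$, respectively. By convexity of distance in $\mathbb H^2$, corresponding segments have exponentially close lengths and remain exponentially close in $T^1\mathbb H^2$. Their lengths are $O(n)$, so the claim follows.

In particular $\ell(C_n)-\ell(D_n)\to0$, so $|f(C_n)-f(D_n)|\to2$. Divide both currents by a suitable constant multiple of $n$. We obtain currents of length at most $1$ that are exponentially close in $W$, while their $\bar f$-values differ by at least $1/(An)$. ∎

## 7. Proof of Theorem B

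A current $\mu$ is *filling* if every geodesic of $\mathbb H^2$ crosses a geodesic in its support. Equivalently, $i(\mu,\nu)>0$ for all $\nu\ne0$. Filling currents form an open dense set. Fix one, $\mu$.

Write $C\Rightarrow_mD$ if $D$ is obtained from $C$ by at most $m$ essential smoothings and any number of reversals of components. For $f$ as in Theorem B, this implies $f(D)\le f(C)+Rm$.

Call a non-negative additive function $w$ on multi-curves *attainable* if there are a neighbourhood $U$ of $\mu$ and constants $\alpha,B>0$ with the following property. Whenever $\mu_C/q\in U$ and $n$ is large enough, depending on $C$ and $q$, there is $E$ with
$$C^n\Rightarrow_{Bnq}E\qquad\text{and}\qquad w(E)\ge\alpha nq .$$

We can split $C^n$ into $k$ nearly equal powers of $C$ using a number of smoothings independent of $n$. Consequently, finitely many attainable functions $w_1,\dots,w_k$ can be attained *simultaneously*: after changing the constants,
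$$C^n\Rightarrow_{Bnq}E_1+\dots+E_k\qquad\text{with}\qquad w_i(E_i)\ge\alpha nq .$$

For a relatively compact open set $V\subset\partial^2\Gamma$ and $T>0$, let $w_{V,T}(E)=\mu_{E'}(V)$, where $E'$ consists of the components of $E$ of length at least $T$.

Let $Z$ be the set of $\xi\in\partial^2\Gamma$ such that $w_{V,T}$ is attainable for every such $V\ni\xi$ and every $T$. This set is closed and invariant under reversal. It contains $\operatorname{supp}\mu$: take $E=C^n$ and use the lower semicontinuity of $\nu\mapsto\nu(V)$.

**Lemma 7.1.** *If $\xi,\eta\in Z$ cross, then $(\xi^-,\eta^+)\in Z$.*

*Proof.* Let $z$ be the crossing point. Fix $V\ni(\xi^-,\eta^+)$ and $T$. Choose $\theta>0$ and neighbourhoods $V_1\ni\xi$ and $V_2\ni\eta$ so small that, for all $\xi'\in V_1$ and $\eta'\in V_2$:

- $\xi'$ and $\eta'$ cross at a point $z'$ with $d(z,z')\le1$, at an angle in $[3\theta,\pi-3\theta]$;
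- any pair of boundary points within visual angle $\theta$ of $\xi'^-$ and $\eta'^+$ respectively, seen from $z'$, lies in $V$.

We use a standard consequence of the hyperbolic law of cosines. There is $L\ge2T+5$ such that every bi-infinite broken geodesic with segments of length at least $L$ and interior angles at least $\theta$ has these properties:

(a) the distance between two vertices is at least half the length of the path between them;

(b) seen from any vertex, the two ideal endpoints are within angle $\theta$ of the directions of the corresponding segments at that vertex.

*Choosing crossings.* Attain $w_{V_1,L+2}$ and $w_{V_2,L+2}$ simultaneously on $E_1$ and $E_2$. Set aside the components shorter than $L+2$, and parametrize the others as unit-speed closed geodesics.

Each lift of a parametrized component of $E_i$ that lies in $V_i$ marks a point on the parametrizing circle, namely the parameter of its point nearest to $z$. There are at least $\alpha nq$ marks on each $E_i$, counted with multiplicity. A unit interval contains boundedly many marks, because boundedly many translates of a unit segment meet the unit ball about $z$.

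We can therefore select $k=\lceil\alpha'nq\rceil$ marks on each $E_i$, any two on the same circle being at least $L+2$ apart. Here $\alpha'>0$ is independent of $C$, $q$ and $n$.

Pair the selected marks of $E_1$ with those of $E_2$. Each pair determines a crossing, whose parameters are within $1$ of the marks. The $2k$ crossing parameters cut their circles into arcs of length at least $L$.

*The smoothings are essential.* Smooth these $k$ crossings one at a time, respecting orientation and without straightening. At every stage, the affected components are closed broken geodesics whose lifts satisfy (a) and (b). We count a crossing not yet smoothed as a vertex of angle $\pi$ on each strand.

Consider the next crossing, lifted to $z'$, and let $v_1,v_2$ be the directions of its strands. The directions $v_1,v_2,-v_1,-v_2$ occur in cyclic order and are at least $3\theta$ apart. We read group elements from loops based at the crossing.

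Suppose the strands lie on different components $[g]$ and $[h]$. By (b), the points $g^\pm$ are within $\theta$ of $\pm v_1$, and $h^\pm$ are within $\theta$ of $\pm v_2$. So $g,h$ cross, and the smoothing is a join.

Suppose instead that the strands lie on one component. The smoothing takes $[gh]$ to $[g]+[h]$, where the loop $g$ leaves along $v_1$ and returns along $v_2$, and $h$ does the opposite. By (b), the points $g^+,h^+,h^-,g^-$ are within $\theta$ of $v_1,v_2,-v_1,-v_2$ respectively. So $g,h$ are parallel, and the smoothing is a split.

*Counting.* At the end, each crossing yields a lift that enters $z'$ along some $\xi'\in V_1$ and leaves along some $\eta'\in V_2$. By (b), its pair of endpoints lies in $V$. By (a), its component has geodesic length at least $L/2\ge T$.

Also by (a), one lift cannot have two vertices within distance $1$ of $z$. So these $k$ lifts are distinct. Thus $k$ further smoothings have produced a multi-curve with $w_{V,T}\ge k$, and $w_{V,T}$ is attainable. ∎

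**Lemma 7.2.** $Z=\partial^2\Gamma$.

*Proof.* We may ignore orientations. Let $Z_0$ be a class of the equivalence relation on $Z$ generated by crossing. Let $Y$ be the set of endpoints of members of $Z_0$.

We first show that any two distinct points of $Y$ are joined by a member of $Z$. Let $\xi_0,\dots,\xi_k$ be a chain in $Z_0$ with consecutive terms crossing, and let $p$ be an endpoint of $\xi_0$. We prove by induction that $p$ is joined in $Z$ to each endpoint of $\xi_k$ other than $p$.

This is clear if $p$ is an endpoint of $\xi_k$. Otherwise $\xi_k$ separates $p$ from one endpoint $p'$ of $\xi_{k-1}$. The geodesic $pp'$ lies in $Z$ by induction, and it crosses $\xi_k$. Lemma 7.1 completes the induction.

Since $Z$ is closed, it remains to show that $Y$ is dense. Suppose not, and let $I$ be a component of the complement of $\bar Y$, with endpoints $x\ne y$. As $\mu$ is filling, some $\lambda\in\operatorname{supp}\mu\subset Z$ crosses the geodesic $xy$.

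The union of the members of $Z_0$ is connected and accumulates at both $x$ and $y$. It therefore meets $\lambda$, so $\lambda\in Z_0$. But $\lambda$ has an endpoint in $I$, a contradiction. ∎

**Lemma 7.3.** *For every curve $[c]$, the multiplicity of $[c]$ in a multi-curve is attainable.*

*Proof.* Use the upper half-plane, with $c(z)=\beta z$ and $\beta>1$. Let $V$ be a non-empty open set with compact closure in
$$\{(x,y):0<\beta x<y<\infty\}.$$

There are $T>\ell(c)$ and $r$ with the following property: if $g$ has axis in $V$ and $\ell(g)\ge T$, then $h=c^{-1}g$ is parallel to $c$, and $(c,h)$ is $r$-aligned. Indeed, any sequence with axes in $V$ and lengths tending to infinity has a subsequence $g_n\rightsquigarrow(x,y)\in\bar V$. Then $c^{-1}g_n\rightsquigarrow(x,y/\beta)$, and $0<x<y/\beta<\infty$.

For such $g$ we have a split
$$[g]\searrow_1[c]+[h]. \tag{7.1}$$

Choose a Lipschitz function $\varphi\ge0$ supported in $V$ and equal to $1$ on a non-empty open set $V'$. Let $\Phi(E)$ be the sum of $\int\varphi\,d\mu_{[g]}$ over the components $[g]$ of $E$ of length at least $T$. If $\Phi(E)>0$, then (7.1) applies to a representative of some component.

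Each such split lowers $\Phi$ by at most a constant $A$. If $\ell(h)\ge T$, this follows from Lemma 4.1 and (4.2). If $\ell(h)<T$, use in addition that there are only finitely many curves of length less than $T$.

By Lemma 7.2 we can attain $\Phi(E)\ge w_{V',T}(E)\ge\alpha nq$. We can then perform (7.1) $\lceil\alpha nq/A\rceil$ times. Each split creates a copy of $[c]$. Later splits leave these copies alone, because $\ell(c)<T$. ∎

*Proof of Theorem B.* Apply Lemma 7.3 simultaneously to the curves of $K$. We obtain $U$, $\alpha$ and $B$ such that, for $\mu_C/q\in U$ and large $n$,
$$C^n\Rightarrow_{Bnq}kK+J \tag{7.2}$$
for some multi-curve $J$ and some integer $k\ge\alpha nq$.

Fix $0<\varepsilon\le1$. Choose $T$ large, and then a neighbourhood $U_\varepsilon\subset U$ of $\mu$ consisting of filling currents, so that $20\,\omega_T<\alpha\varepsilon$ on $U_\varepsilon\times U_\varepsilon$.

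Take two rational currents in $U_\varepsilon$. By passing to powers we may write them with a common denominator, as $\mu_C/q$ and $\mu_D/q$, without changing the normalized values of $f$. For large $N$, Proposition 3.2 gives
$$d_{r_0}(C^N,D^N)\le\alpha\varepsilon Nq .$$

Let $n=\lceil\varepsilon N\rceil$. Then the multi-curve $kK$ in (7.2) contains all the curves that Proposition 5.2 requires to pass from $C^N$ to $D^N$. Hence
$$C^{N+n}\ \Rightarrow\ C^N+C^n\ \Rightarrow\ C^N+kK+J\ \Rightarrow\ D^N+J'$$
for some multi-curve $J'$.

For large $N$, this uses $O(\varepsilon Nq)$ smoothings, with an implied constant depending only on $S$ and $\mu$. Each smoothing adds at most one component, so $J'$ has $O(\varepsilon Nq)$ components.

Do this on two copies, obtaining $2D^N+2J'$. Since $D$ is filling, each component of $J'$ crosses a component of $D^N$. Reverse one of its two copies and remove both by (5.1). Altogether,
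$$2C^{N+n}\Rightarrow_{O(\varepsilon Nq)}2D^N .$$

Apply $f$, use stability and homogeneity, divide by $2Nq$, and let $N\to\infty$. We get
$$\frac{f(D)}q\le(1+\varepsilon)\frac{f(C)}q+A\varepsilon, \tag{7.3}$$
where $A$ depends only on $S$, $\mu$ and the quasi-smoothing constant.

Taking $\varepsilon=1$ and fixing either of the two currents shows that the normalized values of $f$ are bounded above and below on $U_1$. Their upper and lower limits $f^+$ and $f^-$ at $\mu$ are therefore finite. By (7.3),
$$f^+\le(1+\varepsilon)f^-+A\varepsilon$$
for every $\varepsilon\in(0,1]$, so $f^+=f^-$.

Thus the limit exists at every filling current. As in Corollary 3.3, these limits define a continuous homogeneous function that agrees with $f$ on filling multi-curves. ∎
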